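# NO HALF-INTEGER LOCKING, FROZEN RINGS AND AN AREA LAW IN TWO-COLOR DIMER MODELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We prove three theorems on the two-color dimer models of Raghavan, Henley and Arouh. For the dimer-loop model their simulations indicated that one height component is smooth and locked at a half-integer value. We show that no such phase exists: locking would force the height variance to grow at least as $\ln^2 r$. We also show that the update moves they used are not ergodic, and reach only an exponentially small fraction of the configurations. For the noncrossing-dimer model we show that the dimer orientations are fixed by the Jacobian of the two heights. This explains an apparent conservation law and the vanishing of a Fourier mode at the zone corner. We do not prove that either model is rough.

## 1. INTRODUCTION

Many lattice models defined by hard constraints can be rewritten as fluctuating interfaces, and are critical when the interface is rough. Raghavan, Henley and Arouh [1] introduced two such models, each with a two-component height, and studied them by Monte Carlo simulation. Each showed an anomaly.

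In the dimer-loop model the component $z_1$ was rough. The component $z_2$ appeared smooth, with a half-integer mean and a Bragg peak at wavevector $(\pi,0)$. In the noncrossing-dimer model both components were rough, but the simulation conserved an unexpected quantity and the height spectrum had an unexplained singularity at $(\pi,\pi)$.

Later work has cast doubt on the first anomaly. The Coulomb gas theory of Jacobsen and Kondev [2] makes $z_2$ marginally rough. Wilkins and Powell [3], using a worm algorithm, place the model on the boundary of the phase in which $z_2$ locks at a half-integer. Neither argument is a proof, and a position on a phase boundary is hard to establish numerically. We know of no proof that excludes the locked phase, and of no later study of the noncrossing-dimer model.

### 1.1 Definitions of the models

We work on the $L\times L$ square-lattice torus, with $L\ge4$ even and $N=L^2$. All allowed configurations have equal weight.

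(i) *Dimer-loop model.* A configuration consists of a black and a white dimer covering with no edge in common. Their union is a set of disjoint loops visiting every vertex. Given the loops, each has two colorings, chosen independently.

(ii) *Noncrossing-dimer model.* A configuration consists of a black covering of the lattice and a white covering of its dual, such that no two dimers cross.

### 1.2 Outline of the paper

Sec. 2 sets up the heights. Sec. 3 excludes the locked phase (Theorem 1), Sec. 4 treats the update moves (Theorem 2), and Sec. 5 treats the noncrossing-dimer model (Theorem 3). Sec. 6 says what remains open.

The proof of Theorem 1 combines reflection positivity [4], the correspondence between loops and spin operators [5], and an uncertainty relation of the kind used by Pitaevskii and Stringari [6]. Taggi and Wu [7] proved a Mermin–Wagner theorem for a class of double-dimer models by a different use of reflection positivity. Frozen regions under short-loop moves are known in the honeycomb three-coloring model [8]. The closest relative of Theorem 3 is the constraint on phason strain in square-triangle tilings [9].

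## 2. HEIGHT REPRESENTATIONS

We use the conventions of [1]. Edges are oriented from even to odd vertices. The height of a covering lives on the faces. It increases by $1-4n_e$ when we cross an edge $e$ that points from our left to our right, where $n_e\in\{0,1\}$ is the occupation of $e$. The two colors give heights $z_B$ and $z_W$. We write $\Delta_i z$ for the change of $z$ around the torus in direction $i$.

For the dimer-loop model put

$$z_1=\tfrac12(z_B+z_W),\qquad z_2=\tfrac14(z_W-z_B). \tag{2.1}$$

The component $z_1$ changes by $\pm1$ across every edge. Up to an additive constant, functions with this property correspond one-to-one to uncolored loop configurations. The contours of $z_2$ are the loops, and recoloring a loop reverses the step of $z_2$ across it.

Our ensemble $\mathcal E$ consists of all configurations with $\Delta_1z_1=\Delta_2z_1=0$. Ref. [1] also fixed $\Delta_i z_2=0$, because its moves conserve that winding. We leave it free unless stated otherwise.

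In $\mathcal E$, each row or column of faces crosses an even number of loop edges. Hence $\Delta_i z_2$ is even, and the parity of $z_2$ is single valued.

For a loop edge $e$, let $m_e=+1$ or $-1$ according to whether the lower of the two adjacent values of $z_2$ is even or odd. Let $m_e=0$ on empty edges. Then $m_e$ is constant along each loop and changes sign when that loop is recolored. In a state locked at a half-integer $j+\frac12$, contours between $j$ and $j+1$ predominate. So $m_e$ is the order parameter for this locking.

Let $e_x$ be the edge from $(x,0)$ to $(x,1)$, with loop occupation $n_x$. Let $s_x\in\{0,\pm1\}$ be the eastward step of $z_2$ across it. Write $x\leftrightarrow y$ if $e_x$ and $e_y$ lie on the same loop, and set $R_x=(-1)^{n_0+\dots+n_{x-1}}$.

Up to a global sign, $m_{e_x}=R_xs_x$. Averaging over the colorings therefore gives

$$\langle s_xs_y\rangle=\langle R_xR_y\,1_{x\leftrightarrow y}\rangle, \tag{2.2}$$

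$$G(r)\equiv\langle m_{e_0}m_{e_r}\rangle=\langle R_0R_rs_0s_r\rangle={\rm Prob}(0\leftrightarrow r). \tag{2.3}$$

We measure roughness by

$$V(r)=\max_{1\le k\le r}\big\langle(s_1+\dots+s_k)^2\big\rangle. \tag{2.4}$$

The component $z_2$ is *smooth* if $V(r)$ is bounded uniformly in $L$ and $r\le L/2$.

## 3. ABSENCE OF HALF-INTEGER LOCKING

**Theorem 1.** *In the ensemble $\mathcal E$, for $2\le r\le L/2$,*

$$G(r)\le \frac{4\sqrt{V(r)}}{\ln r}. \tag{3.1}$$

*If $z_2$ is smooth, then $G(r)\to0$ as $r\to\infty$, uniformly in $L$, and $z_2$ has no Bragg peak at any nonzero wavevector.*

Thus long-range order of $m_e$ would require $V(r)\ge c\ln^2 r$. It is incompatible with a smooth interface, and even with a logarithmically rough one.

### 3.1 Spin operators on a row

Cut the torus through the edges $e_x$ and through the vertical edges between rows $L/2$ and $L/2+1$. The reflection $x_2\to1-x_2$ exchanges the two resulting cylinders.

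The two conditions defining $\mathcal E$ read

$$\sum_x(-1)^xn_x=0,\qquad \sum_y(-1)^y\,n'_y=0,$$

where $n'_y$ is the loop occupation of the edge from $(0,y)$ to $(1,y)$. The reflection reverses the sign $(-1)^y$. So the second condition says that the upper cylinder and the mirror image of the lower one have the same value $\kappa$ of the partial sum over $1\le y\le L/2$.

Let $t$ and $t'$ list the states (empty, black or white) of the edges on the first and second cut, and put $\lambda=(t',\kappa)$. Let $\psi_\lambda(t)$ count the fillings of the upper cylinder with these data. Set it to zero if $t$ violates the first condition. The number of configurations is $Z=\sum_{\lambda,t}\psi_\lambda(t)^2$. Hence

$$\omega(O)=Z^{-1}\sum_\lambda\langle\psi_\lambda|O|\psi_\lambda\rangle \tag{3.2}$$

is a positive normalized functional on the operators of $(\mathbb C^3)^{\otimes L}$. For diagonal $O$ it equals the ensemble average.

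Let $\sigma^1_x,\sigma^2_x,\sigma^3_x$ be Pauli matrices acting on the two occupied states of $e_x$, and annihilating the empty state. Choose them so that $\sigma^3_x=s_x$ and $\sigma_x^1$ exchanges black and white. They commute with every $n_y$, hence with every $R_y$. We claim that

$$\omega(R_xR_y\,\sigma^1_x\sigma^1_y)=\langle s_xs_y\rangle. \tag{3.3}$$

For $x=y$, both sides equal $\langle n_x\rangle$.

For $x\ne y$, the left side is $Z^{-1}$ times a sum, with weight $R_xR_y$, over configurations in which the color switches at the midpoints of $e_x$ and $e_y$. The uncolored loops are the same as in $\mathcal E$, because the conditions on $z_1$ do not involve colors. Every loop has even length. So a loop with one switch has no coloring, and a loop with zero or two switches has two. The left side is therefore $\langle R_xR_y1_{x\leftrightarrow y}\rangle$, and (2.2) gives (3.3).

### 3.2 An uncertainty relation

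Let $\theta$ be a real function on the row with $\theta(0)=1$ and $\theta(r)=0$. Define the Hermitian operators

$$A=\sum_x\theta(x)R_x\sigma^1_x,\qquad O=\sigma^2_0\,R_r\sigma^3_r .$$

Then $[A,O]=2iR_0R_r\sigma^3_0\sigma^3_r$. By (2.3), $\omega([A,O])=2iG(r)$.

The Cauchy–Schwarz inequality gives $G(r)^2\le\omega(A^2)\,\omega(O^2)$. We have $\omega(O^2)\le1$, and (3.3) evaluates $\omega(A^2)$. Thus

$$G(r)^2\le\Big\langle\Big(\sum_x\theta(x)s_x\Big)^2\Big\rangle. \tag{3.4}$$

### 3.3 Choice of the profile

With $|x|$ the distance to $0$ on the ring, take

$$\theta(x)=\frac1H\sum_{k=1}^r\frac1k\Big(1-\frac{|x|}k\Big)_+,\qquad H=\sum_{k=1}^r\frac1k>\ln r .$$

By translation invariance, $\langle s_xs_y\rangle$ depends only on $x-y$. So there is a positive measure $\nu$ on wavevectors $|q|\le\pi$ such that

$$\Big\langle\Big(\sum_x f(x)s_x\Big)^2\Big\rangle=\int|\hat f|^2\,d\nu$$

for every real $f$. Put $S=|\sin(q/2)|$ and $F_k=\sin^2(kq/2)/S^2$. Then $\int F_k\,d\nu\le V(r)$ for $k\le r$.

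Since $F_k\le\min(k^2,S^{-2})$,

$$0\le H\hat\theta(q)=\sum_{k=1}^r\frac{F_k}{k^2}\le\min(r,2/S). \tag{3.5}$$

Next let $\bar F=r^{-1}\sum_{k=1}^rF_k$. There are two cases.

(i) If $r|q|\le\pi$, then $F_k\ge4k^2/\pi^2$ for $k\le r$. Hence $\bar F\ge r^2/16$.

(ii) If $r|q|>\pi$, then $S>1/r$, so $\sum_{k=1}^r\cos kq\le1/(2S)<r/2$. Hence $\bar F\ge1/(4S^2)$.

In both cases (3.5) gives $\hat\theta^2\le16\bar F/H^2$. Integrating against $\nu$ and using (3.4) proves (3.1).

### 3.4 Bragg peaks

Let $s_e$ be the eastward step of $z_2$ across any vertical edge $e$. The Bragg intensity of these steps is

$$I(\mathbf p)=N^{-2}\Big\langle\Big|\sum_e e^{i\mathbf p\cdot e}s_e\Big|^2\Big\rangle ,$$

where edges are located at their midpoints.

Let $v(\gamma)$ be the number of vertical edges of a loop $\gamma$. Distinct loops have independent signs, so $I\le N^{-2}\langle\sum_\gamma v(\gamma)^2\rangle$. Splitting $v(\gamma)$ among the $L$ rows and applying Cauchy–Schwarz gives

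$$I(\mathbf p)\le \frac1L\sum_{r=0}^{L-1}G(r). \tag{3.6}$$

If $z_2$ is smooth, (3.1) makes the right side $O(1/\ln L)$. The same bound holds for the northward steps, by rotation. This completes the proof of Theorem 1. ∎

The proof also applies to the "ghost" dimer-loop models of [1], in which a doubly covered edge has weight $e^{-u}$. One adds a fourth edge state, annihilated by the Pauli matrices and counted as empty in $R_x$. The weight of each cut edge is shared equally between the two cylinders. So for no value of $u$ is $z_2$ smooth and locked at a half-integer.

## 4. UPDATE MOVES

A *one-face move* changes only the four edges of one face. Both dimer-loop updates of [1] are of this kind, and it was stated there that they reach every configuration of a given slope.

**Theorem 2.** *There is $c>0$ such that, for all large $L$, every class of configurations connected by one-face moves contains at most a fraction $e^{-cL^2}$ of $\mathcal E$. The same holds in the subensemble with $\Delta_1z_2=\Delta_2z_2=0$.*

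### 4.1 Frozen rings

Write B, W and 0 for black, white and empty edges. A face admits a move only if its edges read, in cyclic order, (B,0,B,0), (W,0,W,0) or (B,W,B,W). It is therefore blocked if two opposite edges differ, or if two adjacent edges are both empty.

Consider the 16 edges leaving a $4\times4$ block of vertices. Call them a *ring* if, going around the block, they read (0,B,W,0) on every side, or (0,W,B,0) on every side.

These edges separate 16 faces. Each of the 12 side faces has two opposite edges that differ. Each of the 4 corner faces has two adjacent empty edges. All 16 faces are thus blocked by the ring's own edges, and only moves on these faces could change those edges. A ring can never be destroyed. Since moves are reversible, it can never be created either.

Rings do occur. Cover the block $\{0,\dots,5\}^2$ with five loops: the square on $\{2,3\}^2$, the loop

$$(0,0),(1,0),(2,0),(2,1),(1,1),(1,2),(0,2),(0,1),$$

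and the three images of this loop under rotation of the block. Call this uncolored pattern a *pinwheel*.

Each eight-step loop leaves the inner block $\{1,\dots,4\}^2$ by two edges of opposite colors. Exactly 2 of the 16 colorings of these four loops produce a ring.

All configurations in a class have their rings at the same positions. Given uncolored loops containing $j$ disjoint pinwheels, any one class therefore has conditional probability at most $(7/8)^j$.

### 4.2 Density of pinwheels

Fix a large integer $k$. Call a straight segment of $k$ steps between faces *steep* if $z_1$ changes along it by more than $k-12$ in absolute value. At most five of its steps then oppose the others. Call a face *gentle* if no steep segment ends at it.

*Step 1: there are many gentle faces.* We count the functions $z_1$ with at most $N/8$ gentle faces.

In each row and column, choose a minimal family of steep segments covering the same faces as all its steep segments. No face is covered three times by such a family, so at most $4N/k$ segments are chosen in total. Their positions and steps can be specified in $\exp[O(N\ln k/k)]$ ways.

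Now reveal $z_1$ row by row. A face on a chosen segment is determined by an earlier face, unless it begins the segment or lies in the first row or column. Any other face has at most two possible values. Each $z_1$ has at most $N/4$ loops. The number of colored configurations in question is therefore at most

$$2^{N/4}\;2^{N/8+4N/k+2L}\,\exp[O(N\ln k/k)].$$

On the other hand $Z\ge2^{N/2}$, as one sees by setting $z_1=0$ on even faces and $z_1=\pm1$ on odd faces. For $k$ large and then $L$ large, the probability of at most $N/8$ gentle faces is below $2^{-N/16}$.

*Step 2: a pinwheel fits at a gentle face $f$.* Let $|\cdot|$ denote $\ell^1$ distance. Let $D_f$ be the diamond of faces within distance $2k$ of $f$.

Every face $g$ on its rim can be reached by $k$ straight steps followed by $k$ further steps. So $|z_1(g)-z_1(f)|\le2k-12$.

Prescribe the heights $\zeta$ of a pinwheel on the $7\times7$ faces centered at $f$, with $\zeta(f)=z_1(f)$. For any such face $a$,

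$$|\zeta(a)-z_1(g)|\le2k-6\le|a-g| ,$$

and the parities of the heights are consistent. Put $\zeta=z_1$ on the rim. Then $b\mapsto\min_a[\zeta(a)+|a-b|]$, with $a$ ranging over the prescribed faces, is a height function on $D_f$ that takes all the prescribed values.

Call $f$ *open* if the rim heights of $D_f$ admit such a filling. We have shown that gentle faces are open.

*Step 3: pinwheels are present.* Split the faces into $M$ families, with $M$ depending only on $k$, so that the diamonds within a family are disjoint. Outside the event of Step 1, some family has at least $N/8M$ open faces.

Fix a family and condition on $z_1$ outside the interiors of its diamonds. This determines which of its faces are open.

Refilling one diamond changes a bounded number of edges, and so changes the number of loops by a bounded amount. Each open diamond therefore has a pinwheel at its center with probability at least some $\delta=\delta(k)>0$, whatever happens in the other diamonds. Averaging $(7/8)^j$ over one diamond at a time, we find that any class has probability at most

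$$2^{-N/16}+M(1-\delta/8)^{N/8M}. \tag{4.1}$$

This proves the first statement of Theorem 2.

For the second, note that all noncontractible loops have the same primitive winding vector, up to sign. Their number $\ell$ is at most $L$, and it is even because $\Delta_iz_2$ is even. Given the uncolored loops, the winding of $z_2$ vanishes with probability

$$2^{-\ell}\binom{\ell}{\ell/2}\ge \frac1{L+1}.$$

Conditioning on that event multiplies (4.1) by at most $L+1$. ∎

### 4.3 An ergodic set of moves

Ergodicity on $\mathcal E$ is restored by also allowing the recoloring of a whole loop, as in the loop updates of [10].

A highest face of $z_1$ carries two opposite loop edges. If they lie on different loops, one recoloring makes their colors equal. If they lie on the same loop, they have the same $m_e$, and so they already have the same color. A one-face move then lowers that face by 2.

Repeating this leads to a function $z_1$ with only two values. The two such states are connected in the same way, and recolorings finish the argument.

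## 5. THE NONCROSSING-DIMER MODEL

Here $z_W$ lives on black vertices and $z_B$ on white ones. The white vertex $\mathbf x+(\frac12,\frac12)$ is given the parity of $\mathbf x$. Let $M_B$ and $M_W$ count the horizontal dimers of each color.

Direct each black edge $e$ east or north, and put $\tau_e=+1$ or $-1$ respectively. Direct the white edge $e^*$ that crosses it $90^\circ$ counterclockwise from $e$. Let $J_e$ be the step of $z_W$ along $e$ times the step of $z_B$ along $e^*$. This is a lattice Jacobian of the two heights.

**Theorem 3.** *Every noncrossing configuration satisfies*

$$J_e=\tau_e\,(1-4n_e-4n_{e^*}), \tag{5.1}$$

$$8(M_B-M_W)=\Delta_1z_B\,\Delta_2z_W-\Delta_2z_B\,\Delta_1z_W. \tag{5.2}$$

*Proof.* Let $\epsilon=+1$ if $e$ starts at an even vertex, and $\epsilon=-1$ otherwise. By the height rule, the step of $z_B$ along $e^*$ is $\epsilon(1-4n_e)$. The step of $z_W$ along $e$ is $\tau_e\epsilon(1-4n_{e^*})$. Multiplying and using $n_en_{e^*}=0$ gives (5.1).

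Each color has $N/2$ dimers, so the right side of (5.1) sums to $-8(M_B-M_W)$.

To sum the left side, write each height as a linear function plus a periodic one. The periodic parts drop out on summing by parts, because the steps of the other height around any vertex add to zero. The linear parts give $\Delta_1z_W\Delta_2z_B-\Delta_2z_W\Delta_1z_B$. ∎

### 5.1 The conservation law and the allowed slopes

Ref. [1] noticed that its moves conserve $M_B-M_W$, and regarded this as a failure of ergodicity. By (5.2), $M_B=M_W$ in *every* configuration of zero slope. The conservation law is therefore no restriction.

The identity also restricts the slopes $a^B_i=\Delta_iz_B/2L$ and $a_i^W=\Delta_iz_W/2L$. The height rule gives $M_B\ge N|a_2^B|/2$ and $N/2-M_W\ge N|a_1^W|/2$. Hence

$$a^B_1a^W_2-a^B_2a^W_1\ \ge\ |a^B_2|+|a^W_1|-1. \tag{5.3}$$

Every black covering has a white partner of zero slope. To build one, take each black vertex with two even coordinates, and place around it two white dimers parallel to its black dimer. The same holds with the colors exchanged.

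So, with the other two slopes zero, both $(a_2^B,a_1^W)=(1,0)$ and $(0,1)$ occur. Their midpoint violates (5.3). Unlike the slopes of a single dimer model, the allowed slopes do not fill a convex set.

### 5.2 The zone corner

Take zero slope and put $\mathbf Q=(\pi,\pi)$. As in [1], let $\tilde z(\mathbf p)=N^{-1/2}\sum e^{i\mathbf p\cdot\mathbf x}z(\mathbf x)$, and for this model let $\tilde z_1=(\tilde z_B+\tilde z_W)/\sqrt2$.

Around a vertex of parity $\epsilon$, the mixed second difference of the height equals $-2\epsilon$ if the dimer there is horizontal and $+2\epsilon$ if it is vertical. Taking Fourier transforms gives the exact formula

$$\sqrt2\,\tilde z_1(\mathbf Q+\mathbf k)=\frac1{\sqrt N}\sum_e\tau_e\,e^{i\mathbf k\cdot e}\left[\frac{n_e}{\cos(k_{e^*}/2)}+\frac{n_{e^*}}{\cos(k_e/2)}\right], \tag{5.4}$$

where $k_e$ is the component of $\mathbf k$ along $e$.

At $\mathbf k=0$ the right side is $2(M_B-M_W)/\sqrt N$, which vanishes by (5.2). For small $\mathbf k$ the cosines are $1+O(k^2)$. If they are replaced by 1, then (5.1) turns the right side into $-\tilde J(\mathbf k)/4$. The zone-corner mode is thus the Jacobian of the two known heights, and the third height tentatively proposed in [1] is not needed.

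The next formula is a prediction, not a theorem. Evaluating the Jacobian in the Gaussian elastic theory of [1], with stiffnesses $K_\pm$, gives

$$\langle|\tilde z_1(\mathbf Q+\mathbf k)|^2\rangle\simeq\frac{k^2\ln(1/k)}{64\pi\sqrt{K_+K_-}\,(K_++K_-)}. \tag{5.5}$$

This is consistent with the roughly quadratic vanishing reported there.

## 6. CONCLUSIONS

The smooth, half-integer-locked phase reported for the dimer-loop model does not exist, for hard exclusion or for any finite overlap weight. The simulation that suggested it could reach only an exponentially small part of the ensemble. This is a plausible cause of the discrepancy with [2,3], although we have not proved that the restricted ensemble locks. In the noncrossing-dimer model, the conserved quantity and the zero at the zone corner both follow from one exact identity.

Our results fall short of proving that $z_2$ is rough, as predicted in [2]. A smooth phase centered on an *integer* height is not excluded. Sec. 3 cannot exclude it, since the argument applies equally to attractive overlaps, where such a phase is found numerically [3]. A proof of roughness must use the sign of the interaction. The roughness of $z_1$, and of the noncrossing-dimer heights, also remains unproved.
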